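\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Degree powers and even cycles at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi(k,p,n)$ be the largest sum of the $p$th powers of the degrees in a graph of order $n$ with no cycle $C_{2k+2}$. For $k\geq2$, $p\geq1+1/k$ and large $n$, we show that
\[
\phi(k,p,n)=k(n-1)^{p}+(n-k-2)k^{p}+2(k+1)^{p},
\]
and that the extremal graph is unique. This includes the critical exponent $p=1+1/k$, which cannot be lowered for $k=2$ or $k=4$. If $p\geq1+\varepsilon$, it suffices that $n\geq C(\varepsilon)k$.

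The main tool also gives $\ex(n,C_{2k+2})\leq(\sqrt{k}/2+o(1))n^{1+1/(k+1)}$, improving the known upper bounds for every $k\geq3$.
\end{abstract}

\section{Introduction}

We write $C_l$ for the cycle with $l$ vertices and $\ex(n,C_l)$ for the largest number of edges in a $C_l$-free graph of order $n$. Other graph notation is as in \cite{Bol}, and logarithms are natural.

For an integer $k\geq1$ and a real $p\geq1$, set
\[
\phi(k,p,n)=\max\Big\{\sum_{u\in V(G)}d^{p}(u):\ G\text{ is a }C_{2k+2}\text{-free graph of order }n\Big\}.
\]
Confirming a conjecture of Caro and Yuster \cite{CY}, Nikiforov \cite{Nik} proved that
\begin{equation}\label{asy}
\phi(k,p,n)=kn^{p}(1+o(1))
\end{equation}
for $p\geq2$. Gao, Liu, Ma and Pikhurko \cite{GLMP} extended (\ref{asy}) to all $p>1+1/k$. For these $p$ and $k\geq2$, Hu, Lan and Liu \cite{HLL} showed that if $n\geq n_0(k,p)$, then the only extremal graph is $S_{n,k}^{+}$, the join of $K_k$ and $\overline{K}_{n-k}$ with one edge added. For $k=1$ the extremal graphs are different; see \cite{Ger,HLL}.

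The exponent $p=1+1/k$ is critical. At this exponent, a regular graph of degree $cn^{1/(k+1)}$, the order allowed by the Bondy--Simonovits theorem \cite{BS}, has degree power sum $c^pn^p$. So the truth of (\ref{asy}) depends on the constant in that theorem. A general result of F\"uredi and K\"undgen \cite{FK} gives $\phi=O(n^p\log n)$ here, and they conjectured that the logarithm is not needed. For $k=2$ the bound $2164n^{3/2}$ is proved in \cite{GLMP}.

In Theorem \ref{exact} we show that, for every $k\geq2$, the graph $S_{n,k}^{+}$ is still the unique extremal graph at the critical exponent. We also replace $n_0(k,p)$ by a bound linear in $k$; in the original range $p\geq2$ it is enough that $n\geq Ck$ for an absolute constant $C$. A linear threshold for the analogous spectral problem was obtained by Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ}.

Both the critical case and the following bound come from Lemma \ref{key} below.\medskip

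\emph{For every fixed $k\geq2$,}
\[
\ex(n,C_{2k+2})\leq\Big(\frac{\sqrt{k}}{2}+o(1)\Big)n^{1+1/(k+1)}.
\]

The best earlier constants were $k$, due to Pikhurko \cite{Pik}, and $16\sqrt{5(k+1)\log(k+1)}$, due to He \cite{He}, who refined the method of Bukh and Jiang \cite{BJ}. As explained in \cite{He}, the order $\sqrt{k}$ is the limit of breadth-first search arguments. For $k=2$ a smaller constant than ours is known \cite{FNV}.

\section{Main results}

For a graph $G$, a vertex $u$, and disjoint vertex sets $X$ and $Y$, our notation is:\medskip

- $|G|$ and $e(G)$ are the numbers of vertices and edges of $G$;

- $e(X)$ counts the edges inside $X$, and $e(X,Y)$ those between $X$ and $Y$;

- $\Gamma(u)$ is the neighborhood of $u$, $d(u)=|\Gamma(u)|$, and $d_X(u)=|\Gamma(u)\cap X|$;

- $\sigma_p(G)=\sum_{u\in V(G)}d^p(u)$;

- an \emph{$X$-path} is a path whose two ends belong to $X$.\medskip

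The central step concerns graphs without large degrees.

\begin{lemma}\label{key}
Fix $k\geq2$ and let $q=1+1/k$. If $G$ is a $C_{2k+2}$-free graph of order $n$ with maximum degree at most $n^{1/(k+1)}\log n$, then
\[
\sigma_q(G)\leq\big(k^{q/2}+o(1)\big)n^{q}.
\]
\end{lemma}

Since $k^{q/2}<k$, such graphs lose to $S_{n,k}^{+}$. The latter graph is $C_{2k+2}$-free, as it has no cycle longer than $2k+1$. Lemma \ref{key} is proved in Section \ref{seckey}, and in Section \ref{secth} we deduce from it the following two theorems.

\begin{theorem}\label{exact}
For every $\varepsilon>0$ there is a constant $C$ with the following property. If $k\geq2$, $p\geq1+\max\{\varepsilon,1/k\}$ and $n\geq Ck$, then
\[
\phi(k,p,n)=k(n-1)^{p}+(n-k-2)k^{p}+2(k+1)^{p},
\]
and $S_{n,k}^{+}$ is the only extremal graph.
\end{theorem}

Taking $\varepsilon=1/k$, we get a single $n_0(k)$ that serves all $p\geq1+1/k$.

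\begin{theorem}\label{sub}
For fixed $k\geq2$ and $1\leq p<1+1/k$,
\[
\phi(k,p,n)\leq\big(k^{p/2}+o(1)\big)n^{1+p/(k+1)}.
\]
\end{theorem}

The case $p=1$ is the bound on $\ex(n,C_{2k+2})$ stated in the introduction.

The condition on $n$ in Theorem \ref{exact} has the right order in $k$, because $K_n$ is extremal for $n\leq2k+1$. As for $p$, convexity gives
\[
\phi(k,p,n)\geq n\big(2\ex(n,C_{2k+2})/n\big)^p.
\]
Hence (\ref{asy}) fails for all $1\leq p<1+1/k$ whenever $\ex(n,C_{2k+2})=\Omega(n^{1+1/(k+1)})$. This lower bound holds for $k=2$ and $k=4$ \cite{Ben}, and Erd\H{o}s and Simonovits conjectured it for every $k$. Thus, extending Theorem \ref{exact} to a smaller exponent, for any $k$, would disprove their conjecture. We do not settle that question, nor do we know whether $C$ can be chosen independently of $\varepsilon$.

\section{Proofs of Theorems \ref{exact} and \ref{sub}}\label{secth}

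We use two published results. The first is due to Nikiforov \cite[Lemma 1(B)]{Nik}.\medskip

\emph{Let $j\geq1$ and let $A,B$ partition the vertices of a graph with no $A$-path of order $2j+1$. Then}
\begin{equation}\label{nik}
2e(A)+e(A,B)\leq(2j-1)|A|+j|B|.
\end{equation}

As in \cite{Nik}, applying this to $G-u$ with $A=\Gamma(u)$ shows that every vertex $u$ of a $C_{2k+2}$-free graph $G$ of order $n$ satisfies
\begin{equation}\label{loc}
\sum_{v\in\Gamma(u)}d(v)\leq kd(u)+k(n-1)<2kn.
\end{equation}

The second result is due to Naor and Verstra\"ete \cite{NV}.\medskip

\emph{Let $l\geq2$. A $C_{2l}$-free bipartite graph with classes of sizes $m\leq n$ has at most $(2l-3)(z+m+n)$ edges, where $z=(mn)^{(l+1)/2l}$ for odd $l$, and $z=m^{(l+2)/2l}n^{1/2}$ for even $l$.}\medskip

Take $l=k+1$ and put $\gamma=(k+2)/(2k+2)$; for both parities $z\leq(mn)^{\gamma}$. Let $d_1\geq\dots\geq d_n$ be the degrees of a $C_{2k+2}$-free graph, and let $U$ consist of its first $m$ vertices. Apply the bound to the edges leaving $U$, and to a bipartite subgraph containing at least half of the edges inside $U$. This yields
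\begin{equation}\label{tail}
md_m\leq d_1+\dots+d_m\leq20k\big((mn)^{\gamma}+n\big)\leq40knm^{1/(k+1)}.
\end{equation}

Part (i) of the next lemma is standard (a stronger form appears in \cite{KLSWZ}), and part (ii) uses the double counting of \cite{Nik}.

\begin{lemma}\label{bip}
Let $F$ be a bipartite graph with classes $A$ and $B$.

(i) If $j\geq1$ and $F$ has no $A$-path of order $2j+1$, then $e(F)\leq(j-1)|A|+j|B|$.

(ii) If $F$ is $C_{2k+2}$-free, then $e(F)\leq k|A|+|B|^2$.
\end{lemma}

\begin{proof}
(i) If the bound fails, repeatedly delete vertices of $A$ of degree at most $j-1$ and vertices of $B$ of degree at most $j$. A nonempty graph remains, and in it the path can be built greedily.

(ii) For $u\in B$, apply (i) with $j=k$ to the classes $\Gamma(u)$ and $B\setminus\{u\}$. We get $\sum_{v\in\Gamma(u)}d(v)\leq kd(u)+k|B|$. Summing over $u$ gives
\[
e(F)^2/|A|\leq\sum_{v\in A}d^2(v)\leq ke(F)+k|B|^2.
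\]
If $e(F)>k|A|$, multiplying by $|A|/e(F)$ gives the assertion.
\end{proof}

Next we remove the degree restriction from Lemma \ref{key}.

\begin{lemma}\label{split}
Fix $k\geq2$ and let $q=1+1/k$. Let $G$ be a $C_{2k+2}$-free graph of order $n$, and let $H$ consist of $\lceil\log n\rceil$ vertices of largest degree. If exactly $an$ vertices outside $H$ have a neighbor in $H$, then
\[
\sum_{u\in H}d^q(u)\leq\big(ka^q+o(1)\big)n^q,\qquad
\sum_{u\notin H}d^q(u)\leq\big(k^{q/2}(1-a)^q+o(1)\big)n^q.
\]
\end{lemma}

\begin{proof}
Let $A$ be the set of these $an$ vertices. The degrees in $H$ are at most $an+|H|$, and by Lemma \ref{bip}(ii) their sum is at most $kan+2|H|^2$. This proves the first inequality.

Put $L=\log n$, $D=n^{1/(k+1)}$ and $m=\lceil n/L\rceil$, and let $U\supset H$ consist of $m$ vertices of largest degree. By (\ref{tail}),
\[
d_j^q=O\big(n^q((jn)^{-1/2}+j^{-q})\big).
\]
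Summing over $|H|<j\leq m$, we see that $U\setminus H$ contributes $o(n^q)$ to $\sigma_q(G)$. Moreover, (\ref{tail}) and (\ref{loc}) give
\[
d_m=O(DL^{1-\gamma}),\qquad\sum_{u\in U\cup A}d(u)=O(nDL^{-\gamma}).
\]

Form $G'$ from $G-(U\cup A)$ by adding $m$ isolated vertices. Its order $n'$ satisfies $m\leq n'\leq(1-a)n+m$. Since $1-\gamma<1/2$ and $(n')^{1/(k+1)}\geq DL^{-1/3}$, Lemma \ref{key} applies to $G'$, and so
\[
\sigma_q(G')\leq\big(k^{q/2}(1-a)^q+o(1)\big)n^q.
\]
For $v\notin U$, let $g(v)$ count the edges at $v$ that meet $U\cup A$. Then $d(v)=g(v)$ if $v\in A$, and $d(v)=d_{G'}(v)+g(v)$ otherwise. Also,
\[
\sum_{v\notin U}g^q(v)\leq2d_m^{1/k}\sum_{u\in U\cup A}d(u)=O(n^qL^{-1/2}).
\]
Minkowski's inequality now gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
In the notation of Lemma \ref{split}, the set $H$ contributes at most $|H|n^p=o(n^{1+p/(k+1)})$ to $\sigma_p(G)$, because $p<q$. By H\"older's inequality, the other vertices contribute at most
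\[
n^{1-p/q}\big((k^{q/2}+o(1))n^q\big)^{p/q}=\big(k^{p/2}+o(1)\big)n^{1+p/(k+1)}.
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
As in \cite{HLL}, we first locate the vertices of very large degree, and then show that every deviation from $S_{n,k}^+$ causes a loss.

We may assume that $\varepsilon\leq1/2$. If the theorem is false, there is a sequence of quadruples $(k,p,n,G)$ such that $k\geq2$, $p\geq1+\max\{\varepsilon,1/k\}$, $n/k\to\infty$, and $G\neq S_{n,k}^+$ is a $C_{2k+2}$-free graph of order $n$ with $\sigma_p(G)\geq\sigma_p(S_{n,k}^+)$. Asymptotic notation refers to this sequence, and we discard initial terms freely.

Passing to a subsequence, either $k$ is constant or $k\to\infty$. Set $q=1+1/k$ in the first case and $q=1+\varepsilon$ in the second. Thus $q$ is a constant and $1<q\leq\min\{p,3/2\}$. Write $N=n-1$ and $y_u=d(u)/N$. Then
\begin{equation}\label{low}
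\sum_u y_u^q\geq\sum_u y_u^p\geq k.
\end{equation}

\begin{claim}\label{conc}
(a) Uniformly over all $C_{2k+2}$-free graphs $F$, we have $\sigma_q(F)=O(k|F|^q)$.

(b) There is a set $H$ of vertices of largest degree in $G$ such that $|H|>k$, $|H|^2=o(kn)$ and $\sum_{u\notin H}y_u^q=o(k)$.
\end{claim}

If $k$ is constant, (a) follows from Lemma \ref{split}. That lemma and (\ref{low}) also give
\[
k-o(1)\leq ka^q+k^{q/2}(1-a)^q\leq k-(k-k^{q/2})(1-a).
\]
Hence $a\to1$, and (b) follows.

If $k\to\infty$, then $\beta=qk/(k+1)\geq1+\varepsilon/2$ and $k^{q-\beta}\leq2$. For any integer $h\geq k$, by (\ref{tail}) the degrees of $F$ satisfy
\[
\sum_{j>h}d_j^q\leq(40k|F|)^q\sum_{j>h}j^{-\beta}=O\big(k|F|^q(k/h)^{\varepsilon/2}\big).
\]
Take $h=k$ for (a), and $F=G$, $h=\lceil k^{2/3}n^{1/3}\rceil$ for (b).\medskip

Let $W$ be the set of vertices of degree at least $2n/3$, and put $w=|W|$ and $s=k-w$. Any two vertices of $W$ have at least $n/3>2k+2$ common neighbors. So, when building a cycle of order $2k+2$, we can always link two vertices of $W$ through a new vertex.

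\begin{claim}\label{hubs}
We have $0\leq s=o(k)$ and $\sum_{u\in W}(1-y_u)=o(k)$.
\end{claim}

Linking $k+1$ vertices of $W$ would give a $C_{2k+2}$, so $s\geq0$ and $W\subset H$. By Lemma \ref{bip}(ii), (\ref{low}) and Claim \ref{conc},
\[
(1-o(1))k\leq\sum_{u\in H}y_u^q\leq\sum_{u\in H}y_u\leq\frac{kn+2|H|^2}{N}=(1+o(1))k.
\]
Hence $\sum_{u\in H}(y_u-y_u^q)=o(k)$. Put $\rho=0.7^{q-1}<1$. The term $y_u-y_u^q$ is at least $(1-\rho)y_u$ if $u\notin W$, and at least $\frac23(q-1)(1-y_u)$ if $u\in W$. Therefore $\sum_{u\in H\setminus W}y_u$ and $\sum_{u\in W}(1-y_u)$ are both $o(k)$. As $\sum_{u\in H}y_u=(1+o(1))k$, the claim follows.\medskip

In particular, $w\geq2$. Let $A$ be the set of vertices outside $W$ with more than $3w/4$ neighbors in $W$. Let $R$ be the set of the remaining vertices outside $W$, and put $r=|R|$. Counting missing edges between $W$ and $R$, we get
\begin{equation}\label{eW}
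\sum_{u\in W}y_u^p\leq\sum_{u\in W}y_u\leq w-\frac{rw}{4N},
\end{equation}
so $r=o(n)$ by Claim \ref{hubs}. Write $E=2e(A)+e(A,R)$.

\begin{claim}\label{paths}
The graph $G-W$ has no $A$-path of order $2s+3$. Moreover, $s+r>0$ and $E\leq3(sn+r)$.
\end{claim}

The ends of such a path would have distinct neighbors in $W$. Linking these neighbors through all of $W$ would give a cycle of order $(2s+3)+(2w-1)=2k+2$. This proves the first assertion. If $s\geq1$, then (\ref{nik}) gives $E\leq(2s+1)n\leq3sn$.

Suppose that $s=0$. Then no vertex of $G-W$ has two neighbors in $A$. Also, $A$ does not span two disjoint edges $a_1a_2$ and $a_3a_4$. Otherwise, take a common neighbor $z\in W$ of $a_2$ and $a_3$, and consider the path $a_1a_2za_3a_4$. If $k=2$, the other vertex of $W$ closes it to a $C_6$. If $k\geq3$, then $a_1$ and $a_4$ have distinct neighbors in $W\setminus\{z\}$, and linking them through all of $W\setminus\{z\}$ gives a cycle of order $5+(2k-3)=2k+2$.

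Thus $e(A)\leq1$ and $e(A,R)\leq r$. If $r=0$, then $G$ is a proper spanning subgraph of $S_{n,k}^+$, contrary to its choice. So $r\geq1$ and $E\leq2+r\leq3r$, proving Claim \ref{paths}.\medskip

Set $Z=s+rk/n$ and $\eta=((k+r)/n)^{1/4}$. Then $Z>0$, $E/N=O(Z)$ and $\eta\to0$. Let $U$ be the set of vertices $u\notin W$ with $y_u>\eta$. We estimate the contributions of $U$, $A\setminus U$ and $R\setminus U$ in turn.

By Claim \ref{conc}(a), $|U|=O(k\eta^{-2})=O(\eta^2n)$. By Claim \ref{paths} and Lemma \ref{bip}(i), $e(A\setminus U,U)\leq sn+(s+1)|U|$. Hence
\[
\sum_{u\in U}d(u)\leq sn+|U|(s+1+w+r+|U|)\leq sn+O(\eta)\sum_{u\in U}d(u).
\]
Since $y_u<0.7$ outside $W$, it follows that
\begin{equation}\label{eU}
\sum_{u\in U}y_u^p\leq\rho\sum_{u\in U}y_u\leq(\rho+o(1))s.
\end{equation}

For $u\in A\setminus U$ we have $d(u)\leq w+d_{A\cup R}(u)\leq2\eta N$. Also, $p(2\eta)^{p-1}\leq q(2\eta)^{q-1}=o(1)$. By the mean value theorem,
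\begin{equation}\label{eA}
\sum_{u\in A\setminus U}y_u^p\leq(n-w)\Big(\frac wN\Big)^p+p(2\eta)^{p-1}\frac EN=(n-w)\Big(\frac wN\Big)^p+o(Z).
\end{equation}

For $u\in R\setminus U$ we have $d(u)\leq k+d_A(u)+d_R(u)$ and $d_A(u)\leq\eta N$. Applying Claim \ref{conc}(a) to the graph induced by $R$, we obtain
\begin{equation}\label{eR}
\sum_{u\in R\setminus U}y_u^p\leq\sum_{u\in R\setminus U}y_u^q
=O\Big(r\Big(\frac kN\Big)^q+\eta^{q-1}\frac EN+k\Big(\frac rN\Big)^q\Big)=o(Z).
\end{equation}

Adding (\ref{eW})--(\ref{eR}) gives
\[
\frac{\sigma_p(G)}{N^p}\leq k+(n-w)\Big(\frac wN\Big)^p-(1-\rho)s-\frac{rw}{4N}+o(Z).
\]
The two subtracted terms add up to at least a positive constant times $Z$. Also, $(n-w)w^p\leq(n-k)k^p$, since $w\leq k\leq n/2$. Therefore
\[
\sigma_p(G)<kN^p+(n-k)k^p<\sigma_p(S_{n,k}^+),
\]
a contradiction.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{seckey}

We count walks of length $k+1$. The upper bound uses breadth-first search, following \cite{BS,Pik}, and looks at three consecutive levels, as in \cite{BJ}. The additional observation is that a typical walk can be traced back from its last vertex with few choices. Apart from two steps, these choices arise only from vertices with very many common neighbors, and each edge offers such a choice in at most one direction. The lower bound uses a random walk, in the manner of Alon, Hoory and Linial \cite{AHL}.

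An \emph{$i$-tree} is a rooted tree $T$ of depth at most $i$; we write $L(T)$ for its set of vertices at depth $i$. Its \emph{branches} are the $(i-1)$-trees rooted at the children of the root. Vertices with the same parent are \emph{siblings}. For $x,y\in L(T)$, the path in $T$ from $x$ to $y$ has no inner vertex in $L(T)$; denote its length by $2h(x,y)$. Note that $h(x,z)\leq\max\{h(x,y),h(y,z)\}$.

We begin with a version of the Bondy--Simonovits argument.

\begin{lemma}\label{level}
Let $G$ be $C_{2k+2}$-free, and let $T\subset G$ be an $i$-tree with $1\leq i\leq k$. Let $F\subset G$ be a bipartite graph with one class in $L(T)$ and the other disjoint from $V(T)\setminus L(T)$. Then $e(F)\leq(2k+1)|F|$.
\end{lemma}

\begin{proof}
Otherwise we may pass to a subgraph and assume that $F$ has minimum degree at least $2k+2$. Among the paths $xyx'$ of $F$ with ends in the first class, choose one maximizing $h=h(x,x')$. Starting from $y$ and avoiding $x$ and $x'$, build a path in $F$ of length $2(k-h)+1$, and let $z$ be its end. By maximality, $h(x,z)\leq h$ and $h(x',z)\leq h$. Equality holds in at least one case, say $h(x,z)=h$. The path $xy\dots z$ and the path in $T$ from $z$ to $x$ form a $C_{2k+2}$, a contradiction.
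\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Throughout, $n$ is large and implied constants depend only on $k$. Put
\[
\Delta=n^{1/(k+1)}\log n,\qquad\lambda=\Delta^{1/(k+1)},\qquad\tau=\lambda^k=\Delta/\lambda.
\]
Call two distinct vertices \emph{twins} if they have at least $\tau$ common neighbors. For an edge $xy$, let $t(x,y)$ be one plus the number of twins of $x$ adjacent to $y$. Call $xy$ \emph{light} if $t(x,y)t(y,x)\leq k$, and \emph{heavy} otherwise.

\begin{claim}\label{heavy}
There are $O(\tau n)$ heavy edges.
\end{claim}

Let $B$ be the set of twins of a vertex $x$. The graph induced by $\Gamma(x)\cup B$ has no $\Gamma(x)$-path of order $2k+1$, so (\ref{nik}) gives $\tau|B|\leq2k\Delta+k|B|$. Thus every vertex has at most $4k\lambda$ twins.

If $t(x,y)>k$, then $y$ is a common neighbor of $x$ and $k$ of its twins. Any $k+1$ vertices have at most $k$ common neighbors, so there are $O(\lambda^kn)$ such edges.

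For any other heavy edge $xy$, we have $t(x,y)\geq2$ and $t(y,x)\geq2$. So there are a twin $x'$ of $x$ adjacent to $y$, and a twin $y'$ of $y$ adjacent to $x$. If $x'=y'$, then $y$ is a twin of a twin of $x$, which accounts for $O(\lambda^2n)$ edges. Otherwise, $\{x,x'\}$ and $\{y,y'\}$ are disjoint pairs of twins, joined by the matching $xy'$, $x'y$.

Let $Q$ be the graph whose vertices are the pairs of twins, two disjoint pairs being adjacent if $G$ contains a perfect matching between them. Then $|Q|=O(\lambda n)$, and each pair meets at most $8k\lambda$ pairs. If $Q$ had a subgraph of minimum degree greater than $8k^2\lambda$, we could greedily find a path of $k$ mutually disjoint pairs. This gives two disjoint paths of order $k$ in $G$, whose first vertices are twins and whose last vertices are twins. Adding a new common neighbor at each end produces a $C_{2k+2}$. Hence $e(Q)=O(\lambda^2n)$. Each edge of $Q$ accounts for at most four heavy edges, and $\lambda^2\leq\tau$, so Claim \ref{heavy} follows.\medskip

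Call an index $i\leq k$ \emph{exceptional} if $k\geq4$ and $i\geq k-1$. Given an $i$-tree $T\subset G$ and a vertex $v\notin V(T)$, set $B(v)=\Gamma(v)\cap L(T)$. Say that $v$ is \emph{bad} for $T$ if $B(v)$ contains two distinct vertices that are not twins and, when $i$ is exceptional, also $|B(v)|\geq3$.

\begin{claim}\label{bad}
For $0\leq i\leq k$, every $i$-tree $T\subset G$ has $O(\tau\Delta^i)$ bad vertices.
\end{claim}

We use induction on $i$; for $i=0$ there are no bad vertices. Let $i\geq1$, and note that $|L(T)|\leq\Delta^i$. Call a bad vertex $v$ \emph{split} if $B(v)$ contains two non-twins from different branches.

If $i=k$, then each set $B(v)$ lies in one branch, since $G$ is $C_{2k+2}$-free; so every bad vertex is bad for a branch. If $i<k$, then $i-1$ is not exceptional; so every bad vertex that is not split is bad for a branch. There are at most $\Delta$ branches. By the induction hypothesis, it remains to count the split vertices when $i<k$.\medskip

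\emph{Case (i): $i$ is exceptional, so $i=k-1$.}\medskip

For each split $v$, choose $y,y'\in B(v)$ in different branches, and assign to $v$ a third vertex $x\in B(v)$. Suppose that $x$ is also assigned to a split vertex $v'\neq v$, and take $x'\in B(v')\setminus\{x\}$. One of $y,y'$, say $y$, is not in the branch of $x'$. Then the path $yvxv'x'$ and the path in $T$ from $x'$ to $y$ form a cycle of order $4+2i=2k+2$. So the assignment is injective, and there are at most $\Delta^i$ split vertices.\medskip

\emph{Case (ii): $i$ is not exceptional.}\medskip

Put $m=k+1-i$. Then $m\geq2$, and $m\geq3$ if $i\geq3$. For each split $v$, choose two non-twins in $B(v)$ from different branches. The chosen pairs form a graph $F$ on $L(T)$. Each pair is chosen fewer than $\tau$ times, so it suffices to show that $e(F)\leq4k\Delta^i$.

Assume the contrary. Each edge of $F$ has its own split vertex. Hence $F$ has maximum degree at most $\Delta$, and each path of $F$ lifts to a path of $G$ of twice the length, whose additional vertices lie outside $T$.

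Repeatedly delete from $F$ a vertex of degree at most $2k$, or all remaining children of a vertex of $T$ if at most $2k$ of them remain. At most $2k\Delta^i+2k\Delta\cdot\Delta^{i-1}$ edges are lost. We may therefore assume that $F$ is nonempty, has minimum degree greater than $2k$, and that each of its vertices has at least $2k$ siblings in $F$.

The ends of a path of length $m$ in $F$ lie in the same branch, for otherwise its lift closes through the root to a cycle of order $2m+2i=2k+2$. The same is true of every path $xyx'$ in $F$: build a path of length $m-1$ from $y$ avoiding $x$ and $x'$, and compare its end with both $x$ and $x'$. Since the edges of $F$ join different branches, a path of $F$ has its ends in one branch exactly when its length is even. In particular, $m$ is even and $i\geq2$.

Suppose first that some path $xyx'$ in $F$ has ends that are not siblings. Then $i\geq3$, and so $m\geq4$. Build a path of length $m-3$ from $y$ avoiding $x$ and $x'$, and let $z$ be its end. One of $x,x'$, say $x$, is not a sibling of $z$. The path $P=xy\dots z$ has even length $m-2$, so $x$ and $z$ are in the same branch. Choose in $F-V(P)$ a sibling $z'$ of $z$ and a neighbor $z''$ of $z'$; then $z''$ is in another branch. Now traverse the lift of $P$, go from $z$ to $z'$ through their parent, traverse the lift of $z'z''$, and return from $z''$ to $x$ in $T$. The last path avoids the parent of $z$, because that vertex is an ancestor of neither $z''$ nor $x$. We obtain a cycle of order
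\[
2(m-2)+2+2+2i=2k+2,
\]
a contradiction.

Thus the ends of every path of length two in $F$ are siblings. Take a path $z_0z_1\dots z_k$ in $F$. Its vertices of even index have a common parent $a$, and those of odd index have a common parent $b\neq a$. If $k$ is even, its lift and $a$ form a $C_{2k+2}$. If $k$ is odd, the sequence
\[
a,\ z_0,\ z_1,\ b,\ z_k,\ z_{k-1},\ \dots,\ z_2,\ a
\]
uses $k-1$ edges of $F$ and four edges of $T$, and so lifts to a $C_{2k+2}$. This contradiction proves Claim \ref{bad}.\medskip

For $1\leq i\leq k$ and a light edge $xy$, set $t_i(x,y)=\max\{t(x,y),2\}$ if $i$ is exceptional, and $t_i(x,y)=t(x,y)$ otherwise. On heavy edges set $t_i=1$. The product $t_i(x,y)t_i(y,x)$ is at most $2k$ for exceptional $i$, and at most $k$ for other $i$. There are two exceptional indices if $k\geq4$ and none otherwise. So every edge satisfies
\begin{equation}\label{prod}
\prod_{i=1}^{k}t_i(x,y)t_i(y,x)\leq k^{k+1}.
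\end{equation}
Define the \emph{weight} of a walk $\mathbf{x}=(x_0,\dots,x_{k+1})$ by
\[
\omega(\mathbf{x})=\prod_{i=1}^{k}t_i(x_i,x_{i+1})^{-1}.
\]

For each vertex $u$, fix a breadth-first search tree rooted at $u$. Let $V_0,V_1,\dots$ be its levels, and let $T_i$ be the $i$-tree formed by $V_0,\dots,V_i$. Call a walk $(u=x_0,\dots,x_j)$ with $j\leq k+1$ \emph{good} if, for every $i<j$, the edge $x_ix_{i+1}$ is light, $x_{i+1}\in V_{i+1}$, and $x_{i+1}$ is not bad for $T_i$.

\begin{claim}\label{walks}
The good walks of length $k+1$ have total weight at most $n^2$. The number of other walks of length $k+1$ is $O(n\tau\Delta^k)$.
\end{claim}

On a good walk, the neighbors of $x_{i+1}$ in $V_i$ are mutual twins, except that for exceptional $i$ they may be two non-twins. Therefore
\begin{equation}\label{back}
d_{V_i}(x_{i+1})\leq t_i(x_i,x_{i+1})\leq k\qquad(1\leq i\leq k).
\end{equation}
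Fix $u$ and $z\in V_{k+1}$, and descend from $z$ to $u$, always moving to a uniformly random neighbor in the preceding level. By (\ref{back}), each good walk $\mathbf{x}$ from $u$ to $z$ is retraced with probability at least $\omega(\mathbf{x})$. These walks thus have total weight at most one, and the first assertion follows.

By Claim \ref{heavy}, there are $O(n\tau\Delta^k)$ walks with a heavy edge. Consider any other walk from $u$ that is not good, and let $(x_0,\dots,x_i)$ be its longest good initial segment, so $1\leq i\leq k$. The edge $x_ix_{i+1}$ goes from $V_i$ to $V_{i-1}$, to $V_i$, or to a vertex of $V_{i+1}$ that is bad for $T_i$. There are at most $\Delta|V_{i-1}|\leq\Delta^i$ edges of the first kind. There are $O(\Delta^i)$ of the second kind, by Lemma \ref{level} applied to a bipartite subgraph containing at least half of them. There are $O(\tau\Delta^i)$ of the third kind, by Lemma \ref{level} and Claim \ref{bad}. Given $x_i$ and $x_{i+1}$, there are at most $k^k$ choices for the initial segment, by (\ref{back}), and at most $\Delta^{k-i}$ choices for the rest of the walk. Summing over $i$ and $u$ proves Claim \ref{walks}.\medskip

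We now compare this count with $\sigma=\sigma_q(G)$. We may assume that $\sigma\geq n^q$. On the ordered pairs of adjacent vertices, define the probability distribution
\[
\mu(x,y)=d^{1/k}(x)/\sigma.
\]
Its first marginal is $\alpha(x)=d^q(x)/\sigma$. Let $\mu_0,\dots,\mu_k$ be alternately $\mu$ and its reverse $(x,y)\mapsto\mu(y,x)$. There are two such sequences, according to the choice of $\mu_0$. By (\ref{prod}), we can choose one with
\begin{equation}\label{avg}
\sum_{i=1}^{k}\sum_{(x,y)}\mu_i(x,y)\log t_i(x,y)\leq\frac{k+1}{2}\log k.
\end{equation}
For $1\leq i\leq k$, let $\nu_i$ be the first marginal of $\mu_i$, which is also the second marginal of $\mu_{i-1}$. Then
\[
\pi(\mathbf{x})=\prod_{i=0}^{k}\mu_i(x_i,x_{i+1})\Big/\prod_{i=1}^{k}\nu_i(x_i)
\]
is the law of a Markov chain $\mathbf{X}=(X_0,\dots,X_{k+1})$ in which $(X_i,X_{i+1})$ has law $\mu_i$.

Write $\Ent$ for Shannon entropy, and put $M=\sum_x\alpha(x)\log d(x)$. Then $\Ent(\mu)=\log\sigma-M/k$ and $\Ent(\alpha)=\log\sigma-qM$, so
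\[
(k+1)\Ent(\mu)=k\log\sigma+\Ent(\alpha).
\]
One of $\nu_1,\nu_2$ equals $\alpha$, and each $\nu_i$ has entropy at most $\log n$. Hence
\begin{equation}\label{entlow}
\Ent(\pi)=(k+1)\Ent(\mu)-\sum_{i=1}^{k}\Ent(\nu_i)\geq k\log\sigma-(k-1)\log n.
\end{equation}

Next we show that $\mathbf{X}$ is usually good. With probability at least $1-k/\log^2n$, we have $\nu_i(X_i)\geq1/(n\log^2n)$ for all $1\leq i\leq k$. Every walk $\mathbf{x}$ with this property satisfies
\[
\pi(\mathbf{x})\leq\big(\Delta^{1/k}/n^q\big)^{k+1}(n\log^2n)^k\leq n^{-2}(\log n)^{2k+2}.
\]
By Claim \ref{walks}, only $O(n^2(\log n)^{k+1}/\lambda)$ walks are not good, and $\lambda\geq n^{1/(k+1)^2}$. So the event $\mathcal{E}$ that $\mathbf{X}$ is good has probability $1-O(1/\log^2n)$.

Since $\sigma^{-(k+1)}\leq\pi(\mathbf{x})\leq1$ and $k^{-k}\leq\omega(\mathbf{x})\leq1$, the random variable $Y=\log(\omega(\mathbf{X})/\pi(\mathbf{X}))$ satisfies $|Y|=O(\log n)$. Thus, by Jensen's inequality and Claim \ref{walks},
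\[
\mathbb{E}Y=\mathbb{E}(Y\mid\mathcal{E})+o(1)\leq\log\frac{n^2}{\mathbb{P}(\mathcal{E})}+o(1)=2\log n+o(1).
\]
On the other hand, (\ref{avg}) gives $\mathbb{E}Y\geq\Ent(\pi)-\frac{k+1}{2}\log k$. Combining these bounds with (\ref{entlow}), we find that
\[
k\log\sigma\leq(k+1)\log n+\frac{k+1}{2}\log k+o(1),
\]
that is, $\sigma\leq(k^{q/2}+o(1))n^q$.
\end{proof}

\end{document}
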